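# Characteristic varieties of nilpotent groups without spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măcinic and Papadima proved that the characteristic varieties of a finitely generated nilpotent group contain no nontrivial character. We prove this directly from the definition of group cohomology, using one elementary lemma on free modules. The proof works over any field and does not need finite generation. It also gives their polycyclic extension and a short proof of their theorem on deficiency.

## 1. Introduction

Let $k$ be a field and $\rho\colon G\to k^\times$ a character of a group $G$. Write $k_\rho$ for $k$ with $G$ acting through $\rho$.

**Theorem 1.** *If $G$ is nilpotent and $\rho\neq1$, then $H^n(G,k_\rho)=0$ for all $n\ge 0$.*

The characteristic varieties of a finitely generated group are
$$\mathcal V^n_r(G)=\{\rho\in\operatorname{Hom}(G,\mathbb C^\times):\dim H^n(G,\mathbb C_\rho)\ge r\},\qquad n,r>0.$$
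At $\rho=1$ this dimension is the Betti number $b_n(G)$. So Theorem 1 gives at once the main theorem of Măcinic and Papadima.

**Corollary 2** ([MP, Theorem 1.1]). *If $G$ is finitely generated and nilpotent, then $\mathcal V^n_r(G)=\{1\}$ when $b_n(G)\ge r$, and $\mathcal V^n_r(G)=\emptyset$ otherwise.*

### Previous work

The Lie algebra analogue of Theorem 1 is due to Dixmier [Di]. Alaniya [A] treated torsion-free groups and characters in the identity component by Lie algebra methods; see [OV] for an account. Theorem 1 is also a special case of Robinson's vanishing theorems for Noetherian and Artinian modules over nilpotent groups [R]. Related results are due to Dwyer [Dw], to Brown and Dror [BD], who use the Artin–Rees property, and to Mirzaii and Mokari [MM].

The proof in [MP] handles abelian groups by the structure theorem, the homology of cyclic groups and the Künneth formula. It then inducts on the nilpotency class with the Hochschild–Serre spectral sequence. The shortest earlier proof I know is the following standard streamlining of that argument, in which $Z$ is the centre of $G$.

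1. If $\rho|_Z\ne1$, use the fact that central elements act trivially on $H_*(G,k_\rho)$.
2. If $\rho|_Z=1$, identify each $G/Z$-module $H_q(Z,k_\rho)$ as a sum of copies of $k_\rho$.
3. In that case, apply induction to $G/Z$ and use the spectral sequence $H_p(G/Z,H_q(Z,k_\rho))\Rightarrow H_{p+q}(G,k_\rho)$.

### What is new

The contribution is the proof, not the statement. We show that the chain homotopy behind step 1 suffices on its own. The spectral sequence, the module computation and the case distinction all disappear, and no cited result replaces them.

The earlier argument needs steps 2 and 3 because $\rho$ may be trivial on the centre, as it always is for the integral Heisenberg group. The centre then has nonzero homology, which must be tracked. We start instead from a cyclic subgroup on which $\rho$ is nontrivial, even though it need not be normal, and enlarge it step by step to $G$. Every subgroup met on the way has zero twisted homology, so there is nothing to track.

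The ingredients are classical. Lemma 3 is the usual construction of a chain homotopy [Br, I.7]. Its case $a=1$ recovers the case of Hochschild–Serre in which the normal subgroup has zero homology. Induction along a subnormal chain is also a familiar device. For example, Howlett and Kovács [HK] use it to bound $H^1$, and their bound implies the degree-one case of Theorem 1. I know of no published proof of Theorem 1 along the lines below.

## 2. The proof

For a $kQ$-module $V$, let $V_Q$ be the quotient of $V$ by the span of all $xv-v$ with $x\in Q$ and $v\in V$. An element $a\in kQ$ acts on $V_Q$ as the scalar $\varepsilon(a)$, the sum of its coefficients. Complexes are zero in negative degrees. *Exact*, without qualification, includes degree $0$.

**Lemma 3.** *Let $(P,d)$ be a chain complex of free $kQ$-modules that is exact in positive degrees. Suppose that a central element $a\in kQ$ satisfies $aP_0\subseteq dP_1$ and $\varepsilon(a)\neq0$. Then $P_Q$ is exact.*

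*Proof.* We construct $kQ$-linear maps $s\colon P_n\to P_{n+1}$ with $ds+sd=a$, by induction on $n$, starting from $s=0$ in negative degrees. Let $e$ be a basis element of $P_n$. Then $ae-sde$ is a boundary. For $n=0$ this is the hypothesis. For $n>0$ it follows from exactness, since
$$d(ae-sde)=(a-ds)\,de=sd\,de=0.$$
Choose $se$ with $d(se)=ae-sde$ and extend $kQ$-linearly. Since $a$ is central, $ds+sd=a$ then holds on all of $P_n$.

On $P_Q$ this identity reads $ds+sd=\varepsilon(a)$. Hence each cycle $z$ of $P_Q$ is the boundary of $\varepsilon(a)^{-1}sz$. ∎

*Proof of Theorem 1.* Let $F_n$ be the vector space with basis $G^{n+1}$, with boundary and $G$-action
$$d(x_0,\dots,x_n)=\sum_{j}(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_n),$$
$$x\cdot(x_0,\dots,x_n)=\rho(x)^{-1}(xx_0,\dots,xx_n).$$
The complex $F$ is exact in positive degrees: prefixing $1$ to every tuple in a cycle gives a chain that it bounds. For each subgroup $K$, the module $F_n$ is free over $kK$, with one basis tuple from each $K$-orbit in $G^{n+1}$.

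The vector space dual of $F_G$ consists of the functions satisfying $f(xx_0,\dots,xx_n)=\rho(x)f(x_0,\dots,x_n)$. This is the cochain complex that defines $H^*(G,k_\rho)$. So it suffices to show that $F_G$ is exact.

Choose $g$ with $\rho(g)\ne1$. Let $1=Z_0\le\dots\le Z_c=G$ be a central series, and put
$$G_i=\langle g\rangle Z_i .$$
The group $G_{i+1}/Z_i$ is generated by a central subgroup and one further element, so it is abelian. Hence $G_i$ is normal in $G_{i+1}$. We show by induction that $F_{G_i}$ is exact.

For $i=0$, apply Lemma 3 to $P=F$, $Q=\langle g\rangle$ and $a=\rho(g)g-1$. Its hypotheses hold because $a\cdot(x)=(gx)-(x)=d(x,gx)$ and $\varepsilon(a)=\rho(g)-1\neq0$.

Now suppose that $F_{G_i}$ is exact, and put $Q=G_{i+1}/G_i$. The terms of $F_{G_i}$ are free over $kQ$, because those of $F$ are free over $kG_{i+1}$ and $(kG_{i+1})_{G_i}=kQ$. Lemma 3 with $a=1$ shows that $(F_{G_i})_Q=F_{G_{i+1}}$ is exact.

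Since $G_c=G$, the theorem follows. ∎

This completes the proof of the main theorem. The remaining sections recover two further results of [MP].

## 3. The polycyclic extension

Măcinic and Papadima extend their theorem to groups with a finite series of normal subgroups whose factors are cyclic, and central whenever they are infinite [MP, Theorem 2.8]. One averaging step gives this too, and the factors need not be cyclic.

**Theorem 4.** *Let $1=Z_0\le\dots\le Z_c=G$ be normal subgroups of $G$ such that each $Z_{i+1}/Z_i$ is finite or central in $G/Z_i$. If $\operatorname{char}k=0$ and $\rho\ne1$, then $H^n(G,k_\rho)=0$ for all $n\ge0$.*

*Proof.* Repeat the proof above. Only the inductive step for a finite factor changes. In that case $G_i$ has finite index in $G_{i+1}$, and
$$[v]\longmapsto\frac1{[G_{i+1}:G_i]}\sum_{G_ix\,\in\, G_i\backslash G_{i+1}}[xv]$$
is a well-defined chain map $F_{G_{i+1}}\to F_{G_i}$ that splits the projection. So $F_{G_{i+1}}$ is a direct summand of an exact complex, and is exact. ∎

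## 4. Nilpotent groups of positive deficiency

The longest argument in [MP] shows that the only torsion-free nilpotent groups of positive deficiency are $\mathbb Z$ and $\mathbb Z^2$ [MP, Theorem 1.4]. It uses Alexander polynomials, Malcev Lie algebras and inert Lie elements. The result also follows from the classification of soluble groups of positive deficiency; see Wilson [W] and Hillman [H1, Corollary 2.6.1].

Once Theorem 1 is available over every field, one determinant is enough, and torsion-freeness is not needed. The study of the zeros of this determinant follows the proof of [MP, Corollary 1.3]. Hillman uses the same final step for balanced presentations [H2, §1].

**Theorem 5.** *A nilpotent group $G$ that has a finite presentation with more generators than relators is isomorphic to $\mathbb Z$ or $\mathbb Z^2$.*

*Proof.* After adding trivial relators, we have $m$ generators and $m-1$ relators. In particular $b_1(G)\ge1$. Put $n=\min(b_1(G),2)$ and choose a surjection $G\to\mathbb Z^n$, with kernel $L$. We show that $L=1$.

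Elementary changes of generators realize all elementary integer column operations. So we may assume that the first $n$ generators map to the standard basis of $\mathbb Z^n$ and the others to $0$. Let $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The cover of the presentation complex corresponding to $L$ has cellular chain complex
$$\Lambda^{m-1}\xrightarrow{\ d_2\ }\Lambda^m\xrightarrow{\ d_1\ }\Lambda,\qquad d_1=(t_1-1,\dots,t_n-1,0,\dots,0),$$
and its first homology is $L/[L,L]$.

The module $\ker d_1$ is free of rank $m-1$. For $n=1$ it has basis $e_2,\dots,e_m$. For $n=2$ it has basis $(t_2-1)e_1-(t_1-1)e_2,\ e_3,\dots,e_m$. Thus $d_2=JB$, where the columns of $J$ are this basis and $B$ is a square matrix with
$$\operatorname{coker}B\cong L/[L,L].$$
Put $\delta=\det B$, which is $1$ if $m=1$.

A point $\rho\in(k^\times)^n$ defines a character of $G$. The presentation complex computes first cohomology, so
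$$\dim H^1(G,k_\rho)=m-\operatorname{rank}d_1(\rho)-\operatorname{rank}d_2(\rho).\tag{1}$$
For $\rho\ne1$, Theorem 1 forces $\operatorname{rank}d_2(\rho)=m-1$. Hence
$$\delta(\rho)\ne0\quad\text{for every field $k$ and every }\rho\in(k^\times)^n\setminus\{1\}.\tag{2}$$

We claim that $\delta$ is an integer times a monomial. Take $k=\mathbb C$, and recall that a Laurent polynomial in one variable with no zero in $\mathbb C^\times$ has a single term.

* If $n=1$, then $b_1(G)=1$, so (1) gives $\operatorname{rank}d_2(1)=m-1$. Thus $\delta(1)\ne0$ as well, and the claim follows.
* If $n=2$, write $\delta=\sum_j p_j(t_2)\,t_1^j$. Choose $u\in\mathbb C^\times\setminus\{1\}$ at which no nonzero $p_j$ vanishes. By (2), $\delta(t_1,u)$ has no zero in $\mathbb C^\times$, so only one power of $t_1$ occurs in $\delta$. The same argument applies to $t_2$.

If a prime $p$ divided the coefficient of $\delta$, then (2) would fail over $\overline{\mathbb F}_p$. So this coefficient is $\pm1$, and $\delta$ is a unit of $\Lambda$. Hence $B$ is invertible and $L=[L,L]$. Since $L$ is nilpotent, $L=1$. ∎
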